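\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title[Laminations on Tame Boundaries]{Real Laminations on Tame Boundaries of Cubic Hyperbolic Components: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\def\RZ{\mathbb{S}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\HH{\mathcal{H}}
\def\LR{\lambda_{\mathbb{R}}}
\def\p{\partial_{\mathrm{t}}}

\begin{document}

\begin{abstract}
Let $f$ be a cubic polynomial on the tame boundary of a bounded hyperbolic component $\HH$ of type (A), (B) or (C).
A theorem of Y.~Wang says that the real lamination of $f$ is generated by that of $\HH$ and the pull-backs of a single class.
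We give a short proof, in which the two laminations are compared along an arbitrary sequence in $\HH$ converging to $f$.
Rational angles are handled by Lindel\"of's theorem, and irrational angles by a closing argument.
\end{abstract}

\maketitle

\section{Background and Main Result}

\subsection{Cubic Polynomials and Laminations}
We work in the family
$$
z\mapsto z^3-3c^2z+(2c^3+v),\qquad (c,v)\in\C^2,
$$
and identify a parameter with its polynomial.
Write $\RZ:=\R/\Z$, and let $\tau=\tau_3$ be the tripling map of $\RZ$.
When the Julia set $J_P$ of a polynomial $P$ is connected and locally connected, all external rays land.
The pairs of angles whose rays share their landing point then form the \emph{real lamination} $\LR(P)\subset\RZ\times\RZ$.

In Milnor's classification \cite{MilnorCubic}, a bounded hyperbolic component $\HH$ has type (A), (B) or (C) when one cycle attracts both critical points, and type (D) otherwise.
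All maps in $\HH$ have the same real lamination $\LR(\HH)$.
For the first three types, the \emph{tame boundary} $\p\HH$ of Petersen and Tan \cite{PT} is the set of maps in $\partial\HH$ which have an attracting cycle in $\C$.

The Julia set of a map $f\in\p\HH$ is known to be locally connected; see Roesch \cite{Roesch}, X.~Wang \cite{XWang}, and the account in \cite[Subsection 1.1]{YWang}.
This fact is needed to define $\LR(f)$, so it is presupposed by the theorem below, here as in \cite{YWang}.
It is the only result on tame boundaries that we use.
Laminations of maps on the boundaries of hyperbolic components also appear in \cite{GWW,GZ,YWang2}.

\subsection{Main Results}
We keep the terminology of \cite{YWang}.
An equivalence relation $\Lambda$ on $\RZ$ is \emph{$\tau_3$-invariant} if the image of each class is a class.
It is moreover \emph{minimal} if it has a class $E^*$, the \emph{generator}, onto which each class with more than one element is mapped by some iterate of $\tau_3$.
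The brackets $\langle\,\cdot\,\rangle$ denote the equivalence relation generated by a set of pairs.

\begin{thm}[Y.~Wang {\cite[Theorem 1.1]{YWang}}]\label{main}
Let $\HH$ be a bounded hyperbolic component of type {\rm (A)}, {\rm (B)} or {\rm (C)}, and let $f\in\p\HH$.
Then $\LR(\HH)\subsetneq\LR(f)$, and
$$
\LR(f)=\langle\Lambda\cup\LR(\HH)\rangle
$$
for a minimal $\tau_3$-invariant equivalence relation $\Lambda$.
\end{thm}

Like the relation constructed in \cite{YWang}, our $\Lambda$ has at most two elements in each class.
The semi-conjugacy of \cite{YWang} follows at once.

\begin{cor}[semi-conjugacy]\label{semi}
For $g\in\HH$ and $f\in\p\HH$, there is a continuous, surjective and non-injective map $\pi:J_g\to J_f$ with $\pi\circ g=f\circ\pi$.
\end{cor}

\subsection{Structure of the Article and Strategy of the Proof}
The proof in \cite{YWang} moves $f$ into a super-attracting slice by surgery and approaches it along a parameter ray.
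It builds a candidate lamination out of turning internal rays, checks the axioms of a lamination, and identifies the candidate with $\LR(f)$ by means of puzzles.
We use none of these steps.
Instead, we show that $\LR(f)$ and $\LR(\HH)$ can differ only over the backward orbit of one point of $J_f$, and we choose the generator at that point.
(We do not obtain the additional description of the generator by internal angles which is given in \cite{YWang}.)

Section \ref{sec2} treats irrational angles.
The forward images of an irrational ray pair accumulate in a strip which avoids the critical orbits.
Pulling this strip back produces rational pairs close to the given one.
Approximation by rational pairs goes back to Kiwi \cite{Kiwi}.
The version we need, in which prescribed cycles are avoided, follows from the usual closing argument for contracting inverse branches.

Section \ref{sec3} shows that the landing points of rational rays converge, even if $f$ has a parabolic cycle.
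For quadratic polynomials, see Schleicher \cite{Schleicher}.
The limit arcs which we use are those of Petersen and Zakeri \cite{PZ}, and for periodic angles the convergence follows from their work; see also \cite[Subsection 2.4]{YWang}.
We give a direct argument which covers preperiodic angles at the same time.

Section \ref{sec4} combines the two results.
On the way we reprove the known dichotomy for tame boundary maps \cite{Roesch,XWang}, by the familiar method of stable separating rays.

\section{External Rays and Laminations}\label{sec2}

\subsection{Notations and Classical Facts}
In this section $P$ is a monic cubic polynomial whose Julia set is connected and locally connected.
Let $K_P$ be its filled-in Julia set and $\psi_P:\C\setminus\overline\D\to\C\setminus K_P$ the inverse B\"ottcher map.
The external ray of angle $\theta$ is denoted by $R_P(\theta)$ and its landing point by $\gamma_P(\theta)$.
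The map $\gamma_P:\RZ\to J_P$ is continuous and onto, and $P\circ\gamma_P=\gamma_P\circ\tau$.
Hence $\LR(P)$ is closed, and its classes are the sets $A_P(z):=\gamma_P^{-1}(z)$, $z\in J_P$.

The union of two distinct rays and their common landing point is called a \emph{cut}, and that point is its \emph{vertex}.
A cut divides $\C$ into two domains and meets no bounded Fatou component.
Orbits are forward orbits and include the initial point.

We use the following classical facts.
For (F1) and (F2) see \cite[\S18]{MilnorBook}, for (F3) see \cite[Expos\'e II]{DH}, and for (F4) see \cite[Expos\'e VIII]{DH} and \cite[Appendix B]{GM}.
\begin{itemize}
\item[(F1)] The map $\tau:A_P(z)\to A_P(P(z))$ is onto and $d$-to-one, where $d$ is the local degree of $P$ at $z$.
\item[(F2)] The angle $\theta$ is rational if and only if $\gamma_P(\theta)$ has a finite orbit.
A periodic point in $J_P$ is repelling or parabolic.
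It receives finitely many rays, all periodic with the same exact period.
At a parabolic point this is also the exact period of the components of its immediate basin.
\item[(F3)] Every bounded Fatou component is a Jordan domain.
\item[(F4)] Let $P_n\to P$ be polynomials of the same kind.
Then $\psi_{P_n}\to\psi_P$ locally uniformly.
If $\gamma_P(\theta)$ is eventually repelling and has no critical point in its orbit, then $\psi_{P_n}(se^{2\pi i\theta})\to\psi_P(se^{2\pi i\theta})$ uniformly for $s\in(1,\infty)$.
\end{itemize}

The next lemma is the elementary, locally connected case of the limb structure studied by Roesch and Yin \cite{RY}.

\begin{lem}[separation by a cut]\label{limb}
Let $U$ be a bounded Fatou component and $y\in K_P\setminus\overline U$.
Then some cut with vertex on $\partial U$ separates $y$ from $U$.
\end{lem}

\begin{proof}
If $y$ lies in a Fatou component $V$, we may replace it by a point of $\partial V\setminus\partial U$, which exists by (F3).
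So let $y=\gamma_P(t)$, and let $(s,s')$ be the component of $\RZ\setminus\gamma_P^{-1}(\partial U)$ containing $t$.
Suppose that $\gamma_P(s)\neq\gamma_P(s')$.
Then the two rays and a crosscut of $U$ joining their landing points form a line with points of $\partial U$ on both sides.
Hence a ray with angle in $(s,s')$ lands on $\partial U$, a contradiction.
Thus $s,s'$ define a cut.
It has $y$ on the side of $(s,s')$, and it has $\partial U$, apart from the vertex, on the other side.
\end{proof}

\subsection{Wandering Pairs}

\begin{defi}[wandering pair]
A pair $(\theta,\theta')\in\LR(P)$ with $\theta\ne\theta'$ is \emph{wandering} if the orbit of $\gamma_P(\theta)$ is infinite and contains no critical point.
\end{defi}

For such a pair we write $\theta_n:=\tau^n(\theta)$, $\theta_n':=\tau^n(\theta')$ and $z_n:=\gamma_P(\theta_n)$.

\begin{lem}[recurrence to a strip]\label{strip}
Let $(\theta,\theta')$ be a wandering pair, $Y$ a finite union of closures of bounded Fatou components, and $F\subset\RZ$ a finite set.
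There exist a simply connected domain $S\subset\C\setminus Y$ and open arcs $I,I'\subset\RZ\setminus F$ such that
\begin{enumerate}
\item $S$ contains every ray with angle in $I\cup I'$, and its landing point;
\item $(\theta_n,\theta'_n)\in I\times I'$ for infinitely many $n$.
\end{enumerate}
In particular, the orbit of $z_0$ is not contained in $Y$.
\end{lem}

\begin{proof}
By (F1), $\theta_n\ne\theta_n'$ for all $n$.
Distances up to $1/6$ are tripled by $\tau$, so the distance from $\theta_n$ to $\theta'_n$ exceeds $1/6$ infinitely often.
The points $z_n$ are distinct.
Hence there is a subsequence $(t_j,t'_j)_{j\ge0}$ of $(\theta_n,\theta'_n)$ such that $t_j\to\alpha$ and $t_j'\to\alpha'$ strictly monotonically, inside two disjoint arcs.
The corresponding cuts $\Gamma_j$ are pairwise disjoint, and $\Gamma_j$ separates $\Gamma_i$ from $\Gamma_l$ whenever $i<j<l$.

Let $S_{i,l}$ be the simply connected domain between $\Gamma_i$ and $\Gamma_l$.
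A bounded Fatou component misses all cuts, so it meets at most one of the domains $S_{j,j+1}$.
After discarding finitely many terms of the subsequence, the increasing union $S:=\bigcup_l S_{0,l}$ therefore misses the components which make up $Y$.
Being open, it misses $Y$.

Let $I$ be the open arc from $t_1$ to $\alpha$ which contains $t_2,t_3,\dots$, and define $I'$ likewise.
These arcs avoid $F$ if enough terms have been discarded.
A ray with angle in $I\cup I'$ lies in some $S_{1,l}$, and $\overline{S_{1,l}}\subset S$.
\end{proof}

\begin{prop}[approximation by rational pairs]\label{closing}
Suppose that
\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\text{the critical orbits of $P$ lie in a finite union $Y$}\\
\text{of closures of bounded Fatou components.}
\end{gathered}
\end{equation}
Let $F$ be a finite union of cycles of $\tau$.
Then every wandering pair is a limit of pairs in $\LR(P)$ consisting of rational angles whose orbits avoid $F$.
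\end{prop}

\begin{proof}
Take $S,I,I'$ from Lemma \ref{strip}, and call $n$ a \emph{return time} if $(\theta_n,\theta_n')\in I\times I'$.
Let $n$ be a return time and $0\le m<n$.
By \eqref{star}, there is a branch of $P^{-(n-m)}$ on $S$ sending $z_n$ to $z_m$.
It maps the rays with angles in $I\cup I'$ to rays, and their landing points to landing points.
By (F1), it sends the angles $\theta_n,\theta'_n$ to $\theta_m,\theta_m'$.
Its action on angles is thus an affine map
$$
u_{m,n}:I\times I'\to\RZ\times\RZ,\qquad u_{m,n}(\theta_n,\theta'_n)=(\theta_m,\theta_m'),
$$
which contracts by the factor $3^{m-n}$ and sends pairs of $\LR(P)$ to pairs of $\LR(P)$.

Fix a return time $m$.
For a much larger return time $n$, the map $u_{m,n}$ sends $I\times I'$ into a compact subset of itself.
The iterates of $(\theta_n,\theta'_n)$ under this map converge to a fixed point $(s,s')\in I\times I'$, which lies in the closed set $\LR(P)$.
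The angles $s,s'$ are periodic and do not belong to $F$.
So the pairs $u_{0,n}(s,s')\in\LR(P)$ consist of rational angles whose orbits avoid $F$.
They converge to $(\theta,\theta')$ as $n\to\infty$ through return times.
\end{proof}

\section{Rational Rays of Boundary Maps}\label{sec3}

\subsection{The Setting}
The following notation is fixed from now on.

\begin{asp}
$\HH$ and $f\in\p\HH$ are as in Theorem \ref{main}, and $(g_n)$ is a sequence in $\HH$ converging to $f$.
\end{asp}

Each $g\in\HH$ has a locally connected Julia set and exactly one attracting cycle in $\C$.
Its other cycles are repelling.
By stability on $\HH$ \cite{MSS,MilnorHyp}, there is an integer $\ell$, independent of $g\in\HH$, such that $g^\ell$ maps both critical points into the immediate basin of the attracting cycle.

The Julia set of $f$ is connected, since the connectedness locus is closed.
The attracting cycle of $f$ persists under perturbation, so it is the limit of the attracting cycles of the $g_n$.
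Its immediate basin $B$ contains a critical point.
As $f$ is not hyperbolic, there is a second critical point $\omega$, which lies in no attracting basin.
Every cycle of parabolic components contains a critical point.
Hence $f$ has at most one such cycle, and if there is one then it contains $\omega$.

\subsection{Limit Arcs}
Fix a rational angle $\theta$.
Choose $k\ge0$ such that $\tau^k(\theta)$ is periodic, and let $q$ be its exact period.
Put
$$
L:=q\log3,\qquad \Sigma:=\{s:|\operatorname{Im}s|<\pi/2\},\qquad Z:=\{z:f^{k+q}(z)=f^k(z)\}.
$$
The set $Z$ is finite.
The holomorphic map
$$
r_n:\Sigma\to\C,\qquad r_n(s):=\psi_{g_n}\big(\exp(e^s+2\pi i\theta)\big),
$$
sends $\R$ onto $R_{g_n}(\theta)$ and satisfies $g_n^{k+q}(r_n(s))=g_n^k(r_n(s+L))$.
On the half-strip $\Sigma^-:=\{s\in\Sigma:\operatorname{Re}s<-k\log3\}$, the maps $r_n$ and $g_n^k\circ r_n$ are injective and uniformly bounded.

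If $s_n\to-\infty$ are real numbers, then a subsequence of $r_n(s_n+\cdot)$ converges locally uniformly on $\Sigma$ by Montel's theorem.
We call any such limit $\rho$ a \emph{limit arc}.
It is bounded, and $\sigma:=f^k\circ\rho$ satisfies
\begin{equation}\label{fe}
f^q(\sigma(s))=\sigma(s+L).
\end{equation}
By Hurwitz's theorem, $\rho$ and $\sigma$ are either both constant or both univalent.

We shall apply Lindel\"of's theorem in the following form \cite[\S5.64]{Titchmarsh}.
Let $D$ be a Jordan domain in the sphere and $b\in\partial D$.
Let $h$ be bounded and holomorphic on $D$, and continuous on $\overline D\setminus\{b\}$.
If $h$ has a limit at $b$ along $\partial D$ from each side, then the two limits agree.

\begin{lem}[limit arcs are loops]\label{loop}
For every limit arc $\rho$, the limits $\rho(+\infty)$ and $\rho(-\infty)$ along $\R$ exist, belong to $Z$, and are equal.
\end{lem}

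\begin{proof}
For constant $\rho$ this follows from \eqref{fe}, so let $\rho$ be univalent.
Its image has finite area.
Hence $\rho'(s)\to0$, and so $\rho(s+L)-\rho(s)\to0$, as $s\to\pm\infty$ in $\R$.
By \eqref{fe}, the accumulation set of each end lies in $Z$.
It is connected, so it is a point.
It remains to show that the two points coincide.

{\bf Step 1: the arc lies in the parabolic basin.}
By \eqref{fe}, the bounded domain $\sigma(\Sigma)$ is invariant under $f^q$.
It therefore lies in a bounded Fatou component $W=f^q(W)$.
This is not a Siegel disk, because the $f^q$-orbit of every point of $\sigma(\R)$ converges.
It is not attracting, because $\sigma(0)$ is a limit of points which escape under $g_n$.
So $W$ is parabolic.
The periodic point $\gamma_f(\tau^k(\theta))$ is parabolic too, for otherwise $\sigma$ would be constant by (F4).
There is only one cycle of parabolic components, so $W$ has exact period $q$ by (F2).
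Consequently, the points of the critical orbits which lie in $W$ form a single $f^q$-orbit.

{\bf Step 2: a covering.}
Let $\Phi:W\to\C$ be the Fatou coordinate, with $\Phi\circ f^q=\Phi+1$.
It maps a petal $\Pi$ conformally onto a right half-plane, and each $f^q$-orbit in $W$ eventually stays in $\Pi$ \cite[\S10]{MilnorBook}.
By Step 1, $\Phi$ sends all points of the critical orbits in $W$ into one coset $v+\Z$.
Let $W'$ be the Fatou component containing $\rho(\Sigma)$.
We claim that
$$
\Psi:=\Phi\circ f^k:W'\to\C
$$
is an unbranched covering over $\C\setminus(v+\Z)$.
Indeed, let $\Delta$ be a round disk avoiding $v+\Z$, and let $w\in\Psi^{-1}(\Delta)$.
For large $N$, the set $(\Phi|_\Pi)^{-1}(\Delta+N)$ is a conformal copy of $\Delta$ which contains $f^{k+Nq}(w)$ and misses the critical orbits.
Pulling it back by $f^{k+Nq}$ gives an inverse branch of $\Psi$ on $\Delta$ through $w$, as required.

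{\bf Step 3: one side of the arc is unbranched.}
The map $\chi:=\Psi\circ\rho=\Phi\circ\sigma$ satisfies $\chi(s+L)=\chi(s)+1$.
It is univalent, since any two points of $\Sigma$ can be translated into $\sigma^{-1}(\Pi)$ by a common multiple of $L$.
Thus $\chi(\R)\cup\{\infty\}$ is a Jordan curve, and each of its two sides is invariant under integer translations.
One side $D$ is therefore disjoint from $v+\Z$.

The set $D\cap\chi(\Sigma)$ is connected, being the image of the upper or the lower half of $\Sigma$.
By Step 2, the inverse branch $\rho\circ\chi^{-1}$ of $\Psi$ extends from $\chi(\Sigma)$ to a holomorphic map $h:D\cup\chi(\Sigma)\to W'$.
This map is bounded, and its limits at $\infty$ along the two ends of $\partial D$ are $\rho(\pm\infty)$.
They are equal by Lindel\"of's theorem.
\end{proof}

\subsection{Continuity of the Landing Points}
The ray $R_{g_n}(\theta)$ first follows $R_f(\theta)$.
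After that it makes a bounded number of large excursions, and by Lemma \ref{loop} each of them ends near its starting point.

\begin{prop}[rational landing points]\label{cont}
For every rational angle $\theta$, we have $\gamma_{g_n}(\theta)\to\gamma_f(\theta)$.
\end{prop}

\begin{proof}
Let $\epsilon>0$ be so small that the open disks $D_z$ of radius $\epsilon$ about the points $z\in Z$ are disjoint, and let $\Omega$ be their union.
Put $z_0:=\gamma_f(\theta)\in Z$.
It suffices to show that any subsequence has a further subsequence along which $\gamma_{g_n}(\theta)\in\overline{D_{z_0}}$.

The maps $r_n$ converge locally uniformly to the corresponding map $r$ of $f$.
Choose $s_0<-k\log3-1$ with $r((-\infty,s_0])\subset D_{z_0}$, and put
$$
T_n:=\{s\le s_0:r_n(s)\notin\Omega\}.
$$
Then $r_n(s_0)\in D_{z_0}$ for large $n$, and $\sup T_n\to-\infty$.
There is $\delta>0$ such that $|r_n'|\ge\delta$ on $T_n$ for large $n$.
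Otherwise some limit arc would have $\rho'(0)=0$ and $\rho(0)\notin\Omega$, so it would be a constant outside $Z$.

For $s\in T_n$, the image under $r_n$ of the unit disk about $s$ thus has area at least $\pi\delta^2$.
Since the $r_n$ are injective and uniformly bounded on $\Sigma^-$, the set $T_n$ is covered by a bounded number of intervals of length $4$.
Pass to a subsequence and group together the intervals whose mutual distances stay bounded.
We obtain $M>0$ and finitely many sequences $s_n^j\to-\infty$ such that
$$
T_n\subset\bigcup_j\,(s_n^j-M,\,s_n^j+M),\qquad |s_n^i-s_n^j|\to\infty\quad(i\ne j),
$$
and such that $r_n(s_n^j+\cdot)$ converges to a limit arc $\rho_j$.
By Lemma \ref{loop}, we may increase $M$ so that for each $j$ the points $\rho_j(M)$ and $\rho_j(-M)$ lie in one and the same disk of $\Omega$.

For large $n$, follow $r_n(s)$ as $s$ decreases from $s_0$ to $-\infty$.
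Outside the displayed intervals it stays in $\Omega$, and at the two ends of each interval it is in the same disk.
Hence $r_n(s)\in D_{z_0}$ for all $s$ near $-\infty$.
\end{proof}

\section{Laminations of Boundary Maps}\label{sec4}

\subsection{The Free Critical Point}

\begin{lem}[dichotomy]\label{dich}
Exactly one of the following holds.
\begin{itemize}
\item {\bf parabolic case:} $f$ has a parabolic cycle.
\item {\bf critical case:} the orbit of $\omega$ meets $\partial B$.
\end{itemize}
In both cases $f$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
The point $\omega$ is in the Fatou set in the first case and in the Julia set in the second, so the cases exclude each other.
Suppose that neither holds.
Then the orbit of $\omega$ misses $\overline B$.
Let $\omega_n\to\omega$ be critical points of $g_n$.
The Fatou component of $g_n^\ell(\omega_n)$ contains an attracting periodic point $a_n$.
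Along a subsequence, $a_n$ converges to an attracting periodic point $a$ of $f$.

By Lemma \ref{limb}, some cut with vertex $x\in\partial B$ separates $f^\ell(\omega)$ from $a$.
The orbit of $x$ stays in $\partial B$, so it contains no critical point.
By Lemma \ref{strip} with $Y=\overline B$, it is finite.
Hence $x$ is eventually repelling.
Choose $k,q$ with $f^{k+q}(x)=f^k(x)$.
Then $x$ is a simple root of $f^{k+q}-f^k$, so $g_n^{k+q}-g_n^k$ has only one root near $x$.
Taking for $q$ the eventual period of the two rays, we see from (F4) that the rays of $g_n$ with the same angles form a cut for large $n$, and that these cuts converge uniformly.
They therefore separate $g_n^\ell(\omega_n)$ from $a_n$.
This is impossible for two points of one bounded Fatou component.

In the parabolic case, the critical orbits lie in finitely many Fatou components.
In the critical case, they lie in $f^{-j}(\overline B)=\overline{f^{-j}(B)}$ for some $j$.
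This gives \eqref{star}.
\end{proof}

Let $\zeta$ be a parabolic periodic point in the parabolic case, and let $\zeta:=\omega$ in the critical case.
Put
$$
X:=\bigcup_{j\ge0}f^{-j}(\zeta).
$$
The orbit of a point of $J_f\setminus X$ contains neither a critical point nor a parabolic point.
In the critical case $\omega\in J_f$ is not periodic, so $f(\omega)\notin X$.

\subsection{Comparison of the Two Laminations}

\begin{prop}[agreement outside one backward orbit]\label{compare}
We have $\LR(\HH)\subset\LR(f)$.
For every $z\in J_f\setminus X$, the set $A_f(z)$ is a single class of $\LR(\HH)$.
\end{prop}

\begin{proof}
The rational pairs of $\LR(\HH)$ belong to $\LR(f)$ by Proposition \ref{cont}.
Any other pair of distinct angles in $\LR(\HH)$ is a wandering pair of the hyperbolic map $g_1$, which satisfies \eqref{star}.
By Proposition \ref{closing}, it is a limit of rational pairs of $\LR(\HH)$.
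Since $\LR(f)$ is closed, the inclusion follows.

Now let $\theta\ne\theta'$ belong to $A_f(z)$, where $z\notin X$.
We must show that $(\theta,\theta')\in\LR(\HH)$.

{\bf finite orbit:}
Choose $k\geq0$ and $q\geq1$ such that $\tau^{k+q}=\tau^k$ on $\{\theta,\theta'\}$.
The point $z$ is eventually repelling with no critical point in its orbit, so it is a simple root of $f^{k+q}-f^k$.
Both $\gamma_{g_n}(\theta)$ and $\gamma_{g_n}(\theta')$ are roots of $g_n^{k+q}-g_n^k$ converging to $z$.
Hence they coincide for large $n$.

{\bf infinite orbit:}
Here $(\theta,\theta')$ is a wandering pair of $f$.
Let $F$ be the finite, possibly empty, set of periodic angles whose rays land on the orbit of $\zeta$.
If the orbit of a rational angle avoids $F$, then its ray lands outside $X$.
By Lemma \ref{dich} and Proposition \ref{closing}, $(\theta,\theta')$ is thus a limit of pairs covered by the previous case.
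It belongs to the closed set $\LR(\HH)$.
\end{proof}

\subsection{The Generator}
We choose a pair $E^*=\{\beta,\beta'\}\subset A_f(\zeta)$ such that
\begin{equation}\label{strict}
(\beta,\beta')\notin\LR(\HH).
\end{equation}
In the critical case, (F1) provides distinct $\beta,\beta'\in A_f(\omega)$ with $\tau(\beta)=\tau(\beta')$.
They satisfy \eqref{strict}, because $\tau$ is injective on each class of $\LR(\HH)$.

In the parabolic case, let $m$ be the period of $\zeta$ and let $\nu$ be the order of its multiplier as a root of unity.
By (F2), the angles in $A_f(\zeta)$ have exact period $q:=m\nu$.

\begin{lem}[splitting of the parabolic class]\label{split}
There are classes $C,C'$ of $\LR(\HH)$ such that $\tau^m(C)=C$ and
$$
A_f(\zeta)=C\sqcup C'\sqcup\tau^m(C')\sqcup\dots\sqcup\tau^{(\nu-1)m}(C').
$$
\end{lem}

\begin{proof}
There is one cycle of petals, so $\zeta$ is a fixed point of $f^q$ of multiplicity $\nu+1$.
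Take a disk $\Delta$ about $\zeta$ whose closure contains no other fixed point of $f^q$.
For large $n$, the map $g_n^q$ has $\nu+1$ fixed points in $\Delta$, counted with multiplicity.
They converge to $\zeta$ and are permuted by $g_n^m$.
The attracting cycle of $g_n$ stays away from $\zeta$, so these points are repelling, and hence distinct.

If $\nu=1$, both points are fixed by $g_n^m$.
If $\nu>1$, then $\zeta$ is a simple fixed point of $f^{jm}$ for $0<j<\nu$.
In that case one of the points is fixed by $g_n^m$ and the others form a cycle of length $\nu$.

The set $\Theta:=\{t:(t,\tau^q(t))\in\LR(\HH)\}$ consists of the angles whose $g_n$-rays land at fixed points of $g_n^q$.
It is a finite set of rational angles, it does not depend on $n$, and it contains $A_f(\zeta)$.
By Proposition \ref{cont}, for large $n$ an angle $t\in\Theta$ satisfies $\gamma_{g_n}(t)\in\Delta$ if and only if $\gamma_f(t)=\zeta$.
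So $A_f(\zeta)$ is the union of the classes of the $\nu+1$ points above.
\end{proof}

Choose $\beta\in C$ and $\beta'\in C'$, so that \eqref{strict} holds.
These two angles lie in different cycles of $\tau$.
Indeed, $\tau^j(\beta)=\beta'$ would give $f^j(\zeta)=\zeta$, hence $m\mid j$ and $\beta'\in C$.
Therefore, in the parabolic case,
\begin{equation}\label{disjoint}
\text{the pairs $\tau^j(E^*)$, $0\le j<q$, are pairwise disjoint.}
\end{equation}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{compare} and \eqref{strict} give $\LR(\HH)\subsetneq\LR(f)$.
Call a two-element subset $E$ of a class of $\LR(f)$ \emph{marked} if $\tau^j(E)=E^*$ for some $j\ge0$.

{\bf Definition of $\Lambda$.}
Two marked pairs $E,E'$ which intersect are equal.
To see this, note that they lie in the same class $A_f(z)$.
In the critical case, there is a unique $j$ with $f^j(z)=\omega$, and $\tau^j(E)=\tau^j(E')=E^*$.
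In the parabolic case, $\tau^j(E)=\tau^j(E')$ for large $j$ by \eqref{disjoint}.
In both cases $\tau^j$ is injective on $A_f(z)$ by (F1), so $E=E'$.
Let $\Lambda$ be the equivalence relation whose classes are the marked pairs and the remaining singletons.

{\bf Invariance and minimality.}
The image of a marked pair is a marked pair, except for $E^*$ in the critical case.
There the image is one angle, whose ray lands at $f(\omega)\notin X$, so it is a singleton class.
If $\tau(t)$ belongs to a marked pair, then so does $t$, by the surjectivity in (F1).
Hence singleton classes are mapped to singleton classes.
Thus $\Lambda$ is $\tau_3$-invariant, and by construction it is minimal with generator $E^*$.

{\bf Generation.}
Let $\mu:=\langle\Lambda\cup\LR(\HH)\rangle\subset\LR(f)$.
We show that each $A_f(z)$ is a single $\mu$-class.
For $z\notin X$ this follows from Proposition \ref{compare}.

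Both $\Lambda$ and $\LR(\HH)$ are $\tau_3$-invariant.
So a chain of their pairs starting at $\tau(t)$ lifts, step by step, to a chain starting at $t$.
This gives the following property.
\begin{itemize}
\item[(L)] If $A_f(f(z))$ is a single $\mu$-class, then $\tau$ maps every $\mu$-class in $A_f(z)$ onto $A_f(f(z))$.
\end{itemize}

Consider $z=\zeta$.
In the parabolic case, the marked pair $\tau^{jm}(E^*)$ joins $C$ to $\tau^{jm}(C')$ for each $j$.
So $A_f(\zeta)$ is one $\mu$-class by Lemma \ref{split}.
In the critical case, (L) applies because $f(\omega)\notin X$.
Thus every $\mu$-class in $A_f(\omega)$ contains a preimage of $\tau(\beta)$, which is $\beta$ or $\beta'$ by (F1).
Since $(\beta,\beta')\in\mu$, there is again only one class.

Finally, let $z\in X\setminus\{\zeta\}$.
Then $z$ is not critical, so $\tau$ is injective on $A_f(z)$.
By (L), if $A_f(f(z))$ is one $\mu$-class, then so is $A_f(z)$.
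Induction on the least $j$ with $f^j(z)=\zeta$ gives $\mu=\LR(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semi}]
Since $\LR(g)\subset\LR(f)$, the map $\gamma_f$ factors as $\pi\circ\gamma_g$.
The map $\pi$ is continuous because $\gamma_g$ is a quotient map.
It is onto and satisfies $\pi\circ g=f\circ\pi$.
It is not injective, by \eqref{strict}.
\end{proof}

\end{document}
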